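\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newcommand{\co}{\operatorname{co}_2}
\newcommand{\E}{\mathbb{E}}

\title{Hand-Checkable Bounds for the Tetrahedron Problem in the $\ell_2$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Clemen and Lidick\'y proved by computer-assisted flag algebra calculations that the codegree squared densities of $K_4^3$ and $K_5^3$ are $\frac13=\frac{40}{120}$ and $\frac58=\frac{75}{120}$. This note falls short of a simpler proof of their theorem, because it recovers neither exact value. It gives self-contained, computer-free proofs of the upper bounds $\frac{41}{120}$ and $\frac{77}{120}$, each within $3\%$ of the truth. The proofs use four and three sums of squares, respectively, and are verified by a table of the graphs on five vertices.

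As a consequence, the Tur\'an density of the tetrahedron is less than $0.5846$, which improves the computer-free bound of Chung and Lu. We also show that no choice of parameters in our inequalities gives the exact value for the tetrahedron.
\end{abstract}

\section{Introduction}

The Tur\'an density $\pi(H)$ of a $3$-graph $H$ is the limit of the largest edge density of an $n$-vertex $H$-free $3$-graph. Write $K_\ell^3$ for the complete $3$-graph on $\ell$ vertices. Tur\'an conjectured that $\pi(K_4^3)=5/9$. Counting arguments of de Caen~\cite{deCaen}, Giraud (see~\cite{ChungLu}), and Chung and Lu~\cite{ChungLu} led to
\[
\pi(K_4^3)\le \frac{3+\sqrt{17}}{12}=0.5935\ldots.
\]
Later progress has relied on computers and on Razborov's flag algebras~\cite{Raz07,Raz10}. The current record, due to Jeong, Park, Im, Lee and Yang~\cite{Jeong}, is $\pi(K_4^3)<0.557789$.

Balogh, Clemen and Lidick\'y~\cite{BCL} proposed measuring a $3$-graph $G$ by its \emph{codegree squared sum} $\co(G)=\sum_{xy}d(x,y)^2$, where $d(x,y)$ is the number of edges containing the pair $xy$. For $G$ on $n$ vertices put
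\[
s(G)=\frac{\co(G)}{\binom n2(n-2)^2}.
\]
The \emph{codegree squared density} $\sigma(H)$ is the limit of the maximum of $s(G)$ over $n$-vertex $H$-free $3$-graphs $G$. Their main result is the following.

\begin{theo}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{BCLthm}
$\sigma(K_4^3)=\frac13$ and $\sigma(K_5^3)=\frac58$.
\end{theo}

The lower bounds come from two constructions. The $3$-graph $C_n$ has three nearly equal classes $V_1,V_2,V_3$. Its edges are the triples meeting all three classes, and the triples with two vertices in $V_i$ and one in $V_{i+1}$, with indices modulo $3$. The $3$-graph $B_n$ has two nearly equal classes, and its edges are the triples meeting both.

The upper bounds in Theorem~\ref{BCLthm} are computer-generated certificates involving $3$-graphs on six vertices. Bodn\'ar et al.~\cite{Bodnaretal} and Chen et al.~\cite{Chenetal} have since shown that $C_n$ and $B_n$, respectively, are the unique extremal $3$-graphs for large $n$. We know of no computer-free proof of either half of Theorem~\ref{BCLthm}, and \emph{we do not obtain one here}. What we prove is the following approximation.

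\begin{theo}\label{main}
Let $G$ be a $3$-graph on $n\ge5$ vertices.
\begin{itemize}
\item[(i)] If $G$ is $K_4^3$-free, then $s(G)\le\frac{41}{120}+O(1/n)$.
\item[(ii)] If $G$ is $K_5^3$-free, then $s(G)\le\frac{77}{120}+O(1/n)$.
\end{itemize}
Consequently,
\[
\frac{40}{120}\le\sigma(K_4^3)\le\frac{41}{120}
\qquad\text{and}\qquad
\frac{75}{120}\le\sigma(K_5^3)\le\frac{77}{120}.
\]
\end{theo}

For comparison, the three codegrees of an edge in a $K_4^3$-free $3$-graph sum to at most $2n$, so $\sigma(K_4^3)\le\frac23\pi(K_4^3)$. Even Tur\'an's conjecture would give only $10/27=0.370\ldots$ in this way, whereas $41/120=0.341\ldots$.

\begin{corl}\label{turan}
$\pi(K_4^3)\le\sqrt{41/120}<0.5846$.
\end{corl}

This is much weaker than the computer-assisted bounds, but we are not aware of an earlier hand-checkable bound below that of Chung and Lu.

The method is not new. Our inequalities are flag algebra squares in the sense of Razborov~\cite{Raz07,Raz10}, and their use on five vertices is in the spirit of~\cite{deCaen,ChungLu}. Expressing $s(G)$ through small subgraphs is the starting point of~\cite{BCL}. Replacing triples by their complements is the usual passage from Tur\'an systems to covering designs. Bodn\'ar~\cite{Bodnar} gave a certificate with few squares, on six vertices, for the related problem of counting tetrahedra in $K_5^3$-free $3$-graphs. Our contribution is the pair of explicit inequalities in Lemmas~\ref{K4lemma} and~\ref{K5lemma}, together with Proposition~\ref{barrier}, which limits the method.

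Section~\ref{prelim} sets up the two tools we need. Section~\ref{cliques} proves Theorem~\ref{main} and Corollary~\ref{turan}, and then discusses the remaining gap.

\section{Preliminaries}\label{prelim}

\subsection{Terminology and notation}

Throughout, $G$ is a $3$-graph on $n\ge5$ vertices and $\Gamma$ is an ordinary graph on five vertices.
\begin{enumerate}
\item $e=e(\Gamma)$ is the number of edges of $\Gamma$, and $m=m(\Gamma)$ is the number of unordered pairs of disjoint edges.
\item $\Phi(\Gamma)=6e-\sum_x\binom{\deg x}{2}$.
\item For a pair $xy$ of vertices of $\Gamma$, we write $S_x=N(x)\setminus\{y\}$ and $S_y=N(y)\setminus\{x\}$. Both are subsets of the other three vertices.
\item $\E$ denotes the average over all $5$-element sets $X\subseteq V(G)$.
\end{enumerate}

\subsection{Tool 1: Five-vertex sets as graphs}

For a $5$-set $X\subseteq V(G)$, define a graph $\Gamma_X$ on $X$ by
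\[
xy\in E(\Gamma_X)\iff X\setminus\{x,y\}\notin E(G).
\]
The degree of $x$ in $\Gamma_X$ is the number of non-edges of $G$ inside $X\setminus\{x\}$. Hence, if $G$ is $K_4^3$-free, then no $\Gamma_X$ has an isolated vertex. If $G$ is $K_5^3$-free, then every $\Gamma_X$ has an edge.

\begin{lemma}\label{objective}
$s(G)=1-\frac1{30}\E\,\Phi(\Gamma_X)+O(1/n)$.
\end{lemma}

\begin{proof}
Choose distinct vertices $u,v,x,y,z$ uniformly at random, and let $X$ be the set they form. The probability that $uvx$ and $uvy$ are both edges of $G$ is
\[
\frac{\sum_{uv}d(u,v)(d(u,v)-1)}{\binom n2(n-2)(n-3)}=s(G)+O(1/n).
\]
This event fails exactly when $yz$ or $xz$ is an edge of $\Gamma_X$. Given $X$, inclusion--exclusion shows that the probability of failure is
\[
\frac{2e}{10}-\frac1{30}\sum_w\binom{\deg w}2=\frac{\Phi(\Gamma_X)}{30}.\qedhere
\]
\end{proof}

\subsection{Tool 2: Sums of squares}

For real numbers $p,q$, put
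\[
A_{p,q}(\Gamma)=(p+q)^2m-3q(p+q)e+15q^2.
\]
For a real vector $f=(f_0,f_1,f_2,f_3)$, put
\begin{align*}
Q^{\pm}_f(\Gamma)&=\sum_{xy}f_{|S_x|}\,f_{|S_y|},\\
R^{\pm}_f(\Gamma)&=\sum_{xy}f_{|S_x|}\,f_{|S_y|}\,\bigl(3|S_x\cap S_y|-|S_x||S_y|\bigr).
\end{align*}
The sums run over the edges $xy$ of $\Gamma$ for the sign $+$, and over its non-edges for the sign $-$. The last factor vanishes if $|S_x|$ or $|S_y|$ is $0$ or $3$. Thus $R_f^\pm$ depends only on $f_1$ and $f_2$, and we also write it as $R^\pm_{f_1,f_2}$.

\begin{lemma}\label{squares}
Fix $p,q$ and $f$. If $W$ is any of $A_{p,q}$, $Q_f^\pm$, $R_f^\pm$, then $\E\,W(\Gamma_X)\ge-O(1/n)$.
\end{lemma}

\begin{proof}
For a triple $T$, let $\varphi(T)=-q$ if $T\in E(G)$, and $\varphi(T)=p$ otherwise. For each vertex $v$, expanding $\bigl(\sum_{ab}\varphi(vab)\bigr)^2\ge0$ gives
\[
\sum\varphi(vab)\,\varphi(vcd)\ge-O(n^3),
\]
where the sum is over unordered pairs of disjoint pairs $ab,cd$ avoiding $v$. Now sum over $v$ and group the terms by $X=\{v,a,b,c,d\}$. We have $\varphi(vab)=(p+q)\mathbf 1[cd\in E(\Gamma_X)]-q$. The set $X$ contains $15$ pairs of disjoint pairs, and every pair belongs to three of them. So $X$ contributes $A_{p,q}(\Gamma_X)$, and these contributions sum to at least $-O(n^4)$. Dividing by $\binom n5$ proves the claim for $A_{p,q}$.

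Next, for a triple $T$ and a vertex $x\notin T$, let
\[
S(T,x)=\{t\in T:(T\setminus\{t\})\cup\{x\}\notin E(G)\}.
\]
If $X=T\cup\{x,y\}$, then in $\Gamma_X$ we have $S(T,x)=S_y$ and $S(T,y)=S_x$. Moreover, $xy$ is an edge of $\Gamma_X$ exactly when $T\notin E(G)$. With $S=S(T,x)$, define
\[
F(T,x)=f_{|S|}\in\mathbb R\quad\text{for }Q_f^\pm,
\qquad
F(T,x)=\sqrt3\,f_{|S|}\Bigl(\mathbf 1_S-\tfrac{|S|}3\mathbf 1_T\Bigr)\in\mathbb R^T\quad\text{for }R_f^\pm.
\]
In both cases $\langle F(T,x),F(T,y)\rangle$ is the summand of $W(\Gamma_X)$ indexed by $xy$. For every $T$,
\[
2\sum_{xy}\langle F(T,x),F(T,y)\rangle
=\Bigl\|\sum_xF(T,x)\Bigr\|^2-\sum_x\|F(T,x)\|^2\ge-O(n).
\]
Sum this over the non-edges $T$ of $G$ for the sign $+$, and over its edges for the sign $-$. This gives $\sum_XW(\Gamma_X)\ge-O(n^4)$, as required.
\end{proof}

Table~\ref{graphs} lists the $33$ graphs on five vertices that have at least one edge. The first $23$ are those without isolated vertices. The last column gives the coefficients in
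\[
R^-_{f_1,f_2}=r_{11}f_1^2+r_{12}f_1f_2+r_{22}f_2^2.
\]
To compute them, go through the non-edges $xy$ whose ends both have degree $1$ or $2$. If the degrees are equal, the contribution is $2$ when $N(x)=N(y)$ and $-1$ otherwise. If they differ, it is $1$ when the two neighbourhoods are nested and $-2$ otherwise. It is also convenient to note that, if $\Gamma$ has $t$ triangles, then
\[
R^+_{1,1}(\Gamma)=9t-\sum_{xy\in E(\Gamma)}(\deg x-1)(\deg y-1).
\]

\begin{table}[p]
\centering
\begin{tabular}{rlrrrc}
\toprule
$i$&edges of $\Gamma_i$&$e$&$m$&$\Phi$&$(r_{11},r_{12},r_{22})$\\
\midrule
1&12, 13, 45&3&2&17&$(-2,-4,0)$\\
2&12, 13, 14, 15&4&0&18&$(12,0,0)$\\
3&12, 13, 14, 45&4&2&20&$(0,2,0)$\\
4&12, 23, 34, 45&4&3&21&$(-1,-2,-1)$\\
5&12, 13, 23, 45&4&3&21&$(0,-12,0)$\\
6&12, 13, 14, 15, 23&5&2&22&$(2,4,0)$\\
7&12, 13, 14, 23, 25&5&3&23&$(-1,2,0)$\\
8&12, 13, 23, 34, 45&5&4&24&$(0,-4,-2)$\\
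9&12, 14, 15, 23, 34&5&4&24&$(0,0,2)$\\
10&12, 15, 23, 34, 45&5&5&25&$(0,0,-5)$\\
11&12, 13, 14, 15, 23, 34&6&4&25&$(0,2,2)$\\
12&12, 13, 23, 24, 34, 45&6&5&26&$(0,-2,0)$\\
13&12, 13, 14, 15, 23, 45&6&5&26&$(0,0,-4)$\\
14&12, 13, 23, 24, 35, 45&6&6&27&$(0,0,-2)$\\
15&13, 14, 15, 23, 24, 25&6&6&27&$(0,0,6)$\\
16&all but 25, 35, 45&7&6&27&$(0,0,0)$\\
17&all but 34, 35, 45&7&6&27&$(0,0,6)$\\
18&all but 23, 34, 45&7&7&28&$(0,0,-1)$\\
19&all but 12, 13, 45&7&8&29&$(0,0,0)$\\
20&all but 12, 13&8&9&29&$(0,0,0)$\\
21&all but 12, 34&8&10&30&$(0,0,0)$\\
22&all but 12&9&12&30&$(0,0,0)$\\
23&all&10&15&30&$(0,0,0)$\\
\midrule
24&12&1&0&6&$(0,0,0)$\\
25&12, 13&2&0&11&$(2,0,0)$\\
26&12, 34&2&1&12&$(-4,0,0)$\\
27&12, 13, 23&3&0&15&$(0,0,0)$\\
28&12, 13, 14&3&0&15&$(6,0,0)$\\
29&12, 23, 34&3&1&16&$(-1,2,0)$\\
30&12, 13, 14, 23&4&1&19&$(0,2,0)$\\
31&12, 14, 23, 34&4&2&20&$(0,0,4)$\\
32&12, 13, 14, 23, 24&5&2&22&$(0,0,2)$\\
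33&12, 13, 14, 23, 24, 34&6&3&24&$(0,0,0)$\\
\bottomrule
\end{tabular}
\caption{The graphs on $\{1,\dots,5\}$ with at least one edge, up to isomorphism.}\label{graphs}
\end{table}

\section{Cliques}\label{cliques}

\subsection{Proof of Theorem~\ref{main}(i) and Corollary~\ref{turan}}

\begin{lemma}\label{K4lemma}
Let $g=(9,-9,8,-1)$. Every graph on five vertices without isolated vertices satisfies
\[
243\,(4\Phi-79)\ \ge\ 8A_{9,7}+9R^-_{6,11}+20Q^+_g+80R^+_{1,1}.
\]
\end{lemma}

\begin{proof}
We have $A_{9,7}=256m-336e+735$ and $R^-_{6,11}=36r_{11}+66r_{12}+121r_{22}$. To find $Q^+_g$, give the vertices of degree $1,2,3,4$ the weights $9,-9,8,-1$, and sum the products of the weights over the edges.

For example, $\Gamma_1$ has $A_{9,7}=239$, $R^-_{6,11}=-336$, $Q_g^+=-81-81+81=-81$ and $R^+_{1,1}=0$. The right side is $-2732$ and the left side is $-2673$. Table~\ref{K4table} records all $23$ cases. Its last column is the left side minus the right side, and is always positive.
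\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{rrrrrr@{\qquad\quad}rrrrrr}
\toprule
$i$&$A_{9,7}$&$R^-_{6,11}$&$Q^+_g$&$R^+_{1,1}$&slack&
$i$&$A_{9,7}$&$R^-_{6,11}$&$Q^+_g$&$R^+_{1,1}$&slack\\
\midrule
1&$239$&$-336$&$-81$&$0$&59&13&$-1$&$-484$&$198$&$4$&6159\\
2&$-609$&$432$&$-36$&$0$&3&14&$255$&$-242$&$-143$&$-4$&10365\\
3&$-97$&$132$&$-9$&$-2$&171&15&$255$&$726$&$-432$&$-12$&8073\\
4&$159$&$-289$&$0$&$-2$&2704&16&$-81$&$0$&$159$&$6$&4035\\
5&$159$&$-792$&$324$&$6$&111&17&$-81$&$726$&$55$&$0$&61\\
6&$-433$&$336$&$81$&$2$&847&18&$175$&$-121$&$-78$&$1$&9188\\
7&$-177$&$96$&$64$&$1$&2351&19&$431$&$0$&$176$&$-6$&2503\\
8&$79$&$-506$&$-216$&$2$&12213&20&$351$&$0$&$51$&$2$&5003\\
9&$79$&$242$&$90$&$-6$&1&21&$607$&$0$&$224$&$-4$&947\\
10&$335$&$-605$&$405$&$-5$&168&22&$783$&$0$&$-45$&$0$&4599\\
11&$-257$&$374$&$-143$&$2$&6493&23&$1215$&$0$&$10$&$0$&43\\
12&$-1$&$-132$&$120$&$2$&4711&&&&&&\\
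\bottomrule
\end{tabular}
\caption{Verification of Lemma~\ref{K4lemma}.}\label{K4table}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
If $G$ is $K_4^3$-free, then Lemma~\ref{K4lemma} applies to every $\Gamma_X$. Averaging over $X$ and using Lemma~\ref{squares}, we get $\E\,\Phi(\Gamma_X)\ge79/4-O(1/n)$. By Lemma~\ref{objective},
\[
s(G)\le1-\frac{79}{120}+O(1/n)=\frac{41}{120}+O(1/n).
\]

For the lower bound on $\sigma(K_4^3)$, note that any four vertices of $C_n$ include two from the same class $V_i$. In a tetrahedron the other two would both lie in $V_{i+1}$, and they would form a non-edge with either vertex from $V_i$. So $C_n$ is $K_4^3$-free. Its codegrees are $n/3+O(1)$ inside the classes and $2n/3+O(1)$ between them. Hence $s(C_n)\to\frac13\cdot\frac19+\frac23\cdot\frac49=\frac13$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{turan}]
If $G$ has edge density $\rho$, then its average codegree is $\rho(n-2)$. So $\rho^2\le s(G)$ by the Cauchy--Schwarz inequality, as observed in~\cite{BCL}. Now apply Theorem~\ref{main}(i).
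\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}

\begin{lemma}\label{K5lemma}
Let $h=(9,-10,6,0)$. Every graph on five vertices with at least one edge satisfies
\[
125\,(4\Phi-43)\ \ge\ 40A_{4,1}+8Q^-_h+52R^-_{1,3}.
\]
\end{lemma}

\begin{proof}
We have $A_{4,1}=25m-15e+15$ and $R^-_{1,3}=r_{11}+3r_{12}+9r_{22}$. To find $Q_h^-$, give the vertices of degree $0,1,2,3$ the weights $9,-10,6,0$, and sum the products of the weights over the non-edges. Table~\ref{K5table} records all $33$ cases. Again the slack, which is the left side minus the right side, is always positive.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{rrrrr@{\qquad\quad}rrrrr}
\toprule
$i$&$A_{4,1}$&$Q^-_h$&$R^-_{1,3}$&slack&
$i$&$A_{4,1}$&$Q^-_h$&$R^-_{1,3}$&slack\\
\midrule
1&$20$&$380$&$-14$&13&18&$85$&$36$&$-9$&5405\\
2&$-45$&$600$&$12$&1&19&$110$&$0$&$0$&4725\\
3&$5$&$180$&$6$&2673&20&$120$&$0$&$0$&4325\\
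4&$30$&$-104$&$-16$&5589&21&$145$&$0$&$0$&3825\\
5&$30$&$-360$&$-36$&8677&22&$180$&$0$&$0$&2425\\
6&$-10$&$-140$&$14$&6417&23&$240$&$0$&$0$&25\\
7&$15$&$-20$&$5$&5425&24&$0$&$-297$&$0$&1\\
8&$40$&$-48$&$-30$&6969&25&$-15$&$-71$&$2$&1189\\
9&$40$&$-144$&$18$&5241&26&$10$&$40$&$-4$&113\\
10&$65$&$180$&$-45$&5425&27&$-30$&$405$&$0$&85\\
11&$25$&$-84$&$24$&5549&28&$-30$&$30$&$6$&2773\\
12&$50$&$-60$&$-6$&6417&29&$-5$&$-92$&$5$&3301\\
13&$50$&$144$&$-36$&6345&30&$-20$&$-102$&$6$&5429\\
14&$75$&$72$&$-18$&5485&31&$5$&$288$&$36$&249\\
15&$75$&$108$&$54$&1453&32&$-10$&$144$&$18$&3937\\
16&$60$&$0$&$0$&5725&33&$0$&$0$&$0$&6625\\
17&$60$&$108$&$54$&2053&&&&&\\
\bottomrule
\end{tabular}
\caption{Verification of Lemma~\ref{K5lemma}.}\label{K5table}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
If $G$ is $K_5^3$-free, then Lemma~\ref{K5lemma} applies to every $\Gamma_X$. With Lemma~\ref{squares}, this gives $\E\,\Phi(\Gamma_X)\ge43/4-O(1/n)$. So $s(G)\le\frac{77}{120}+O(1/n)$ by Lemma~\ref{objective}.

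For the lower bound on $\sigma(K_5^3)$, any five vertices of $B_n$ include three from one class, so $B_n$ is $K_5^3$-free. Its codegrees are $n/2+O(1)$ inside the classes and $n-2$ between them. Hence $s(B_n)\to\frac12\cdot\frac14+\frac12=\frac58$.
\end{proof}

\subsection{Discussion on the remaining gap}

To obtain $\sigma(K_4^3)=\frac13$ by the argument above, one would need Lemma~\ref{K4lemma} with $80$ in place of $79$, for some other choice of squares. No such choice exists.

\begin{prop}\label{barrier}
Let $W$ be a nonnegative linear combination of functions $A_{p,q}$, $Q_f^\pm$ and $R_f^\pm$, with arbitrary parameters. If $\Phi-c\ge W$ on all five-vertex graphs without isolated vertices, then $c\le4922/247<20$. In particular, the resulting upper bound $1-c/30$ on $\sigma(K_4^3)$ exceeds $0.3357$.
\end{prop}

\begin{proof}
For a function $U$ on graphs, put
\[
\Lambda(U)=100\,U(\Gamma_1)+69\,U(\Gamma_2)+28\,U(\Gamma_5)+36\,U(\Gamma_{17})+14\,U(\Gamma_{23}).
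\]
Then $\Lambda(1)=247$ and $\Lambda(\Phi)=4922$, so it suffices to show that $\Lambda(W)\ge0$. From the definitions,
\begin{align*}
\Lambda(A_{p,q})&=710(p+q)^2-3240(p+q)q+3705q^2,\\
\Lambda(Q^-_f)&=914f_1^2+368f_1f_2+108f_2^2,\\
\Lambda(R^-_f)&=628f_1^2-736f_1f_2+216f_2^2,\\
\Lambda(R^+_f)&=168f_1^2,\\
\Lambda(Q^+_f)&=128f_0^2+84f_1^2+176f_3^2+200f_0f_1+276f_0f_3+216f_1f_3.
\end{align*}
The first three forms have positive leading coefficient and negative discriminant, and the fourth is clearly nonnegative. The matrix of the last form, in the variables $f_0,f_1,f_3$, has leading principal minors $128$, $752$ and $20464$. Hence all five forms are nonnegative.
\end{proof}

The five graphs in this proof are exactly those that occur as $\Gamma_X$ in $C_n$. So the inequalities of Lemma~\ref{squares} cannot give the exact value even if every $5$-set is assumed to look like a $5$-set of $C_n$. A simple proof of Theorem~\ref{BCLthm} needs a further ingredient, such as information about how these $5$-sets fit together on six vertices. Finding such a proof remains open.

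\end{document}
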